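\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title[A nonreflexive space without complex squares]
{A nonreflexive Banach space without complex squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real or complex Banach space realizes a matrix $(a_{ij})$ if its unit ball contains vectors $x_j$ for which all the inequalities $\|\sum_j a_{ij}x_j\| \leq \sum_j|a_{ij}|$ are as close to equalities as desired. We determine, over both fields, the matrices that are realized by every nonreflexive space, and we construct one separable nonreflexive space that realizes no others. In the complex case, this space contains neither complex $\ell^2_1$ nor complex $\ell^2_\infty$ almost isometrically. Thus the complex analogue of James' theorem on uniformly non-square spaces is false. In the real case, the matrices in question are those whose signs have rank at most two.
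\end{abstract}

\maketitle

In \cite{J1}, R.\ C.\ James proved that uniformly non-square Banach spaces are reflexive. That is, if $X$ is a nonreflexive Banach space with closed unit ball $B_X$, then for every $\ep > 0$ there are $x, y \in B_X$ such that $\|x \pm y\| > 2 - \ep$. Write $\ell^n_p$ for the $n$-dimensional $\ell_p$ space, and recall that a finite dimensional space is finitely representable in $X$ if it embeds $(1+\ep)$-isomorphically in $X$ for every $\ep > 0$. For real scalars, James' theorem says that $\ell^2_1$, which is isometric to $\ell^2_\infty$, is finitely representable in every nonreflexive space. The same is true of every two-dimensional real space; see \cite{DJL,Ka}. For complex scalars, a copy of $\ell^2_1$ requires $\|x + \lambda y\| > 2 - \ep$ for all $\lambda$ of modulus one. To our knowledge, it has remained open whether every nonreflexive complex space contains such pairs. We refer to G.\ Pisier \cite[Chapter 11]{P} for James' theorem and the questions surrounding it.

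Several other systems of almost extremal triangle inequalities can be solved in the unit ball of every nonreflexive space. By the work of James and of J.\ J.\ Sch\"affer and K.\ Sundaresan \cite{SS}, this holds for the system
\[ \|x_1 + \dots + x_i - x_{i+1} - \dots - x_n\| > n - \ep, \quad 1 \leq i \leq n, \]
which occurs in the definition of $J$-convexity. C.\ A.\ Kottman \cite{Ko} obtained the same conclusion for $\|x_i - x_j\| > 2 - \ep$, $1 \leq i < j \leq n$. In the other direction, James \cite{J2} constructed a nonreflexive real space in which $\ell^3_1$ is not finitely representable. Nonreflexive spaces of type $2$ were later found by James \cite{J3} and by Pisier and Q.\ Xu \cite{PX}. A recent note of R.\ Liu and J.\ Shen \cite{LS} extends the result of \cite{J2} to higher degrees of nonreflexivity. These results exclude $\ell^n_1$ only for $n \geq 3$.

We answer the complex question in the negative by deciding all systems of this kind at once. Let $\K$ be $\R$ or $\C$, and let $A = (a_{ij})$ be an $m \times n$ matrix over $\K$. Say that a Banach space $X$ over $\K$ \emph{realizes} $A$ if for every $\ep > 0$ there are $x_1,\dots,x_n \in B_X$ such that
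\[ \Big\|\sum^n_{j=1}a_{ij}x_j\Big\| \geq (1-\ep)\sum^n_{j=1}|a_{ij}|, \quad 1 \leq i \leq m. \]
The graph of $A$ is the bipartite graph whose vertices are the rows and the columns, with an edge $ij$ whenever $a_{ij} \neq 0$. Each connected component that contains an edge determines a submatrix, called a block of $A$. Say that $A$ is \emph{spiral} if for each block there are scalars $\lambda, \alpha_i, \beta_j \in \K$ of modulus one and real numbers $\sigma_i, \tau_j$ such that, throughout the block,
\begin{equation}\label{spiral}
a_{ij} = |a_{ij}|\,\alpha_i\,\beta_j\,\lambda^{\lfloor \sigma_i - \tau_j\rfloor}.
\end{equation}
We show that every nonreflexive space realizes all spiral matrices, and that a certain separable nonreflexive space $V$ realizes no others (Theorem \ref{main}). In particular, any two unimodular scalars may take the place of $\pm1$ in James' theorem, but no three may (Theorem \ref{complex}).

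Let $\mathcal P$ be the space of continuous, piecewise affine, $1$-periodic functions $x : \R \to \K$ with $x(0) = 0$. Denote by $\osc x$ the diameter of the range of $x$, and by $\var x$ its variation over one period. For an interval $I = [r,t]$, put $x(I) = x(t) - x(r)$. If $T \subseteq \R$ is $1$-periodic, let $\#T$ be the number of its points in $[0,1)$. Call $T$ a \emph{partition} if $1 \leq \#T < \infty$. The \emph{steps} of $T$ are the closed intervals between consecutive points of $T$, and $\sum_{I \in T}$ denotes a sum over the $\#T$ steps in one period. For $c > 0$ and $\xi \in \K$, let
\[ h_c(\xi) = (c^2 + |\xi|^2)^{1/2} - c. \]
This function is convex and positively homogeneous in $(c,\xi)$, it is strictly convex in $\xi$, and
\begin{equation}\label{h}
\max\{0, |\xi| - c\} \leq h_c(\xi) \leq |\xi|.
\end{equation}
For $x \in \mathcal P$, define
\[ F_c(x,T) = \sum_{I\in T}h_c(x(I)) - 2c(\#T - 1), \qquad F_c(x) = \max_T F_c(x,T), \]
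and
\[ \|x\| = \Big(\int^\infty_0F_c(x)\,dc\Big)^{1/2}. \]
The maximum is taken over all partitions. To see that it is attained, note that $F_c(x,T) = 0$ if $\#T = 1$, and that $F_c(x,T) \leq \var x - 2c(\#T-1)$ always. So only finitely many values $k$ of $\#T$ matter. For each of them the expression is continuous in the points $t_1 \leq \dots \leq t_k \leq t_1 + 1$, and deleting a repeated point increases it. A maximizing partition is said to be \emph{optimal} for $F_c(x)$.

Clearly $0 \leq F_c(x) \leq \var x$. If $\#T \geq 2$, then $F_c(x,T) \leq \sum_{I\in T}(|x(I)| - c)$, so $F_c(x) = 0$ for $c \geq \osc x$. A partition with $\#T = 2$ gives $F_c(x) \geq 2\osc x - 4c$. Hence
\begin{equation}\label{bounds}
\tfrac12(\osc x)^2 \leq \|x\|^2 \leq \osc x\cdot\var x.
\end{equation}
The function $\|\cdot\|^2$ is convex, and $F_c(\alpha x) = |\alpha|F_{c/|\alpha|}(x)$ for $\alpha \neq 0$ gives $\|\alpha x\| = |\alpha|\,\|x\|$. Therefore $\|\cdot\|$ is a norm. The space $V$ is the completion of $(\mathcal P,\|\cdot\|)$.

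\medskip
\noindent{\bf Remark.} Like the spaces in \cite{J2,PX}, the space $V$ has a norm lying between the sup norm and the variation norm. The closest earlier construction is that of \cite{LS}. There, too, a truncated variation is integrated over its truncation level, and a level is selected at which convexity is almost an equality. For our purpose it matters that the steps of a partition cover the whole line and that $h_c$ is strictly convex on all of $\K$. Near equality in the triangle inequality then forces the functions involved to trace nearly the same curve.
\medskip

Two elementary lemmas will be needed.

\begin{lem}\label{nonreflexive}
$V$ is separable and nonreflexive.
\end{lem}

\begin{proof}
By (\ref{bounds}), the norm of $x \in \mathcal P$ is at most the norm of its derivative in $L_1[0,1]$. Thus $V$ is separable. Let $t_k = k/(k+1)$. Let $z_k \in \mathcal P$ be equal to $1$ on $[t_1,t_k]$, equal to $0$ on $[t_{k+1},1]$, and affine on $[0,t_1]$ and on $[t_k,t_{k+1}]$. By (\ref{bounds}), $\|z_k\| \leq \sqrt2$, and the evaluations $f_l(x) = x(t_l)$ extend to a bounded sequence in $V^*$. This sequence tends to $0$ pointwise on $\mathcal P$, hence on $V$. A weak cluster point $z$ of $(z_k)$ would satisfy $f_l(z) = 1$ for all $l$, which is impossible.
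\end{proof}

For a scalar function $x$ and $r < s < t$, define the \emph{excess}
\[ \ex(x;r,s,t) = |x(s) - x(r)| + |x(t) - x(s)| - |x(t) - x(r)| \geq 0. \]
For $x \in \mathcal P$ and $\rho > 0$, let $N_\rho(x)$ be the largest number of non-overlapping arcs $I$ of $\R/\Z$ with $|x(I)| \geq \rho$. Whenever a point is inserted in a partition or removed from it, so are its integer translates.

\begin{lem}\label{basic}
Let $x \in \mathcal P$ and $c > 0$.
\begin{enumerate}
\item[(a)] If $T'$ is obtained by inserting a point $s$ in the interior of a step $[r,t]$ of $T$, then
\[ \ex(x;r,s,t) - 4c \leq F_c(x,T') - F_c(x,T) \leq \ex(x;r,s,t) - c. \]
\item[(b)] Let $T$ be optimal for $F_c(x)$. If $\#T \geq 2$, then $\ex(x;r,s,t) \geq c$ for any three consecutive points of $T$. In all cases, $\#T \leq 1 + 2N_{c/2}(x)$.
\item[(c)] $\int^\infty_0\rho N_\rho(x)\,d\rho \leq 20\|x\|^2$.
\end{enumerate}
\end{lem}

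\begin{proof}
Part (a) follows from (\ref{h}). The first assertion of (b) follows from (a) on removing $s$ from $T$. It implies that, of any two consecutive steps, one satisfies $|x(I)| \geq c/2$. This gives the second assertion. For (c), suppose $N = N_\rho(x) \geq 1$. The endpoints of the corresponding arcs form a partition with at most $2N$ steps per period, and the arcs are among its steps. Hence $F_c(x) \geq N(\rho - 5c)$. Taking $c = \rho/10$ gives $\rho N_\rho(x) \leq 2F_{\rho/10}(x)$, and it remains to integrate.
\end{proof}

A space realizes $A$ if and only if it realizes each block of $A$. By the Hahn--Banach theorem, $X$ realizes $A$ if and only if for every $\ep > 0$ there are $x_j \in B_X$ and $f_i \in B_{X^*}$ with $\operatorname{Re}(a_{ij}f_i(x_j)) \geq (1-\ep)|a_{ij}|$ for all $i$ and $j$. So the moduli of the nonzero entries play no role. It therefore suffices to consider nonzero matrices with a connected graph and with entries of modulus $0$ or $1$. Call such matrices \emph{reduced}. For a reduced matrix, let $J_i = \{j : a_{ij} \neq 0\}$ and $n_i = |J_i|$.

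The positive half of the result is obtained by James' interlacing method \cite{J1,SS}, with the powers of $\lambda$ in place of alternating signs.

\begin{prop}\label{positive}
Every nonreflexive Banach space $X$ realizes every spiral matrix.
\end{prop}

\begin{proof}
Choose $\Phi \in X^{**}$ and $\Psi \in X^{***}$ such that $\Psi$ vanishes on $X$ and $\Psi(\Phi) = 1$. Apply Helly's lemma alternately to $\Psi$ and to $\Phi$. At stage $l$, this gives $f_l \in X^*$ with $\Phi(f_l) = 1$ and $f_l(z_k) = 0$ for $k < l$, and then $z_l \in X$ with $f_k(z_l) = 1$ for $k \leq l$. The norms of all the $f_l$ and $z_l$ are bounded by a constant $K$. Put $z_0 = 0$.

We may assume that $A$ is reduced and that all $\alpha_i$ and $\beta_j$ in (\ref{spiral}) equal $1$. Thus $a_{ij} = \lambda^{d_{ij}}$ on the edges, where $d_{ij} = \lfloor\sigma_i - \tau_j\rfloor$. After increasing the $\sigma_i$ slightly, there is $\theta > 0$ such that
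\begin{equation}\label{theta}
d_{ij} + 2\theta < \sigma_i - \tau_j < d_{ij} + 1 - 2\theta \quad\text{for all } i,j.
\end{equation}
Fix an integer $d > \max|d_{ij}|$, and let $0 < \ep < 1$.

For positive integers $p_1 < \dots < p_{2k}$, let $W(p)$ be the set of $x \in X$ such that $f_l(x) = \lambda^{-r}$ whenever $1 \leq r \leq k$ and $p_{2r-1} \leq l \leq p_{2r}$. Let $\kappa(p) = \inf\{\|x\| : x \in W(p)\}$. Since $\sum_r\lambda^{-r}(z_{p_{2r}} - z_{p_{2r-1}-1}) \in W(p)$, we have $1/K \leq \kappa(p) \leq 2Kk$. By Ramsey's theorem and a diagonal argument, there is an infinite set $M \subseteq \N$ such that, for each $k$, $\kappa(p)$ tends to a limit $\kappa_k$ as $p_1 \to \infty$ with $p_1,\dots,p_{2k} \in M$. The sequence $(\kappa_k)$ is positive and nondecreasing, and it grows at most linearly. Hence $\kappa_{k-2d} > (1-\ep)\kappa_k$ for some $k > 2d$.

Associate with column $j$ and row $i$, respectively, the intervals
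\begin{align*}
I_{j,r} &= [\tau_j + r + \theta,\ \tau_j + r + 1 - \theta], && 1 \leq r \leq k,\\
I'_{i,r} &= [\sigma_i + r - \theta,\ \sigma_i + r + \theta], && d < r \leq k - d.
\end{align*}
The intervals associated with one row or one column are pairwise disjoint, and $I'_{i,r} \subseteq I_{j,r+d_{ij}}$ by (\ref{theta}). Map the finite set of all endpoints into $M$ by a strictly increasing map. Let $p^j$ and $q^i$ be the images of the sequences of endpoints belonging to column $j$ and row $i$. If the range of the map lies far enough out in $M$, then $\kappa(q^i) > (1-\ep)\kappa_k$ for all $i$, and there are $x_j \in W(p^j)$ with $\|x_j\| < (1+\ep)\kappa_k$. The inclusions above show that $\lambda^da_{ij}x_j \in W(q^i)$ for $j \in J_i$. As $W(q^i)$ is convex,
\[ \Big\|\sum_{j}a_{ij}x_j\Big\| \geq n_i(1-\ep)\kappa_k, \quad 1 \leq i \leq m. \]
Dividing the $x_j$ by $(1+\ep)\kappa_k$ completes the proof.
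\end{proof}

We turn to the converse. By a \emph{curve} we mean a continuous function $x : \R \to \K$. Say that $x$ is \emph{straight} on an interval $U$ if $\ex(x;r,s,t) = 0$ for all $r < s < t$ in $U$. Equivalently, the increments of $x$ over the subintervals of $U$ are nonnegative multiples of one unimodular scalar. If $x$ is not constant on $U$, this scalar is unique and is called the \emph{direction} of $x$ on $U$. The next proposition passes from approximate solutions in $V$ to an exact configuration of curves.

\begin{prop}\label{limit}
Suppose that $V$ realizes a reduced matrix $A$. Then there are curves $x_1,\dots,x_n$ and closed sets $T_1,\dots,T_m \subseteq \R$ such that
\begin{enumerate}
\item[(i)] $a_{ij}x_j - a_{ij'}x_{j'}$ is constant on $T_i$ whenever $j, j' \in J_i$;
\item[(ii)] $x_j$ is straight on each component of $\R \setminus T_i$ whenever $j \in J_i$;
\item[(iii)] every half-line contains points $r < s < t$ with $\ex(x_1;r,s,t) \geq 1$.
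\end{enumerate}
\end{prop}

\begin{proof}
The letter $C$ denotes constants that depend only on $m$ and $n$. Fix $\nu \in \N$ and let $\eta = 2^{-\nu}$. By compactness and the strict convexity of $h_\eta$, there is $\gamma \in (0,\eta)$ with the following property. If $1 \leq k \leq n$ and $|\xi_1|,\dots,|\xi_k| \leq 1/\eta$, then
\begin{equation}\label{gamma}
\sum^k_{j=1}h_\eta(\xi_j) - k\,h_\eta\Big(\frac1k\sum^k_{j=1}\xi_j\Big) < \gamma
\quad\Longrightarrow\quad \max_{j,j'}|\xi_j - \xi_{j'}| \leq \eta^4.
\end{equation}
Given $x_1,\dots,x_n \in \mathcal P$, put
\[ z_i = \frac1{n_i}\sum_{j\in J_i}a_{ij}x_j, \qquad
D_c = \sum^m_{i=1}\Big(\sum_{j\in J_i}F_c(x_j) - n_iF_c(z_i)\Big). \]
By convexity, $D_c \geq 0$. Since $V$ realizes $A$, we can choose the $x_j$ in the unit ball of $\mathcal P$ with all $\|z_i\|$ so close to $1$ that
\[ \|x_1\| \geq 1/2 \quad\text{and}\quad \int^\infty_0D_c\,dc \leq \gamma\eta^2. \]
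Consider the functions
\[ G(c) = c\sum^\infty_{k=0}\sum^n_{j=1}8^{-k}N_{2^{-k}c}(x_j) + \frac{D_{\eta c}}{\gamma\eta},
\qquad H(c) = F_c(x_1) - F_{2c}(x_1). \]
By Lemma \ref{basic}(c), $\int^\infty_0G \leq 40n + 1$. On the other hand, $\int^\infty_0H = \|x_1\|^2/2 \geq 1/8$. Hence $0 \leq G(c) < 400nH(c)$ for some $c > 0$. The norms of the $x_j$ will not be used again, so we may divide the $x_j$ by $c$ and assume that $c = 1$.

Let $S$ be optimal for $F_1(x_1)$, and let $b = \#S$. Since $F_1(x_1) \geq H(1) > 0$, we have $b \geq 2$. By (\ref{h}), $H(1) \leq F_1(x_1,S) - F_2(x_1,S) \leq 4b$. Consequently,
\begin{equation}\label{counts}
\sum^\infty_{k=0}\sum^n_{j=1}8^{-k}N_{2^{-k}}(x_j) \leq Cb \quad\text{and}\quad D_\eta \leq C\gamma\eta b.
\end{equation}
Let $T_i$ be optimal for $F_\eta(z_i)$. Since $|z_i(I)| \leq \max_j|x_j(I)|$, Lemma \ref{basic}(b) and (\ref{counts}) give
\begin{equation}\label{Ti}
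\#T_i \leq 1 + 2\sum_jN_{\eta/2}(x_j) \leq C\eta^{-3}b.
\end{equation}
For a step $I$ of $T_i$, let $g_i(I) = \sum_{j\in J_i}h_\eta(a_{ij}x_j(I)) - n_ih_\eta(z_i(I))$.

\medskip
\noindent\underline{Claim}. There is a $1$-periodic set $E$ with $\#E \leq C\eta b$ such that, for all $i$,
\begin{enumerate}
\item[(E1)] $g_i(I) < \gamma$ for every step $I$ of $T_i$ that misses $E$;
\item[(E2)] $\ex(x_j;r,s,t) < 13\eta$ if $j \in J_i$, $r < s < t$, and $[r,t]$ misses $T_i \cup E$.
\end{enumerate}
\medskip

Indeed,
\[ D_\eta = \sum_i\sum_{j\in J_i}\big(F_\eta(x_j) - F_\eta(x_j,T_i)\big) + \sum_i\sum_{I\in T_i}g_i(I), \]
and every term on the right is nonnegative. Put in $E$ the left endpoint of each step $I$ of $T_i$ with $g_i(I) \geq \gamma$. Next, for each edge $ij$ separately, start with $T = T_i$ and refine $T$ as follows. If a step of $T$ contains points $r < s < t$ with $\ex(x_j;r,s,t) \geq 13\eta$, insert those of $r$ and $t$ that are not yet in $T$, and then insert $s$. By Lemma \ref{basic}(a), this increases $F_\eta(x_j,T)$ by at least $13\eta - 12\eta = \eta$. The process therefore stops after at most $(F_\eta(x_j) - F_\eta(x_j,T_i))/\eta$ rounds. Put all the inserted points in $E$. Then (E1) and (E2) hold, and $\#E \leq 3D_\eta/\gamma \leq C\eta b$. This proves the claim.

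\medskip
Next we change the time variable so that the oscillation counts in (\ref{counts}) yield a modulus of continuity. This device is familiar from the work of M.\ Aizenman and A.\ Burchard \cite{AB}. Starting at $0$, mark the successive first times in $[0,1)$ at which $x_j$ has moved a distance $2^{-k}$ from its value at the preceding mark. Together with $0$, these marks give a partition $P_{jk}$ with $\#P_{jk} \leq 1 + N_{2^{-k}}(x_j)$. On each of its steps, $x_j$ has oscillation at most $2^{1-k}$. For a partition $P$, let $\mu_P$ be the measure on $\R$ that spreads a unit mass uniformly over each step of $P$. Put
\[ \mu = \mu_S + \sum^\infty_{k=0}\sum^n_{j=1}8^{-k}\mu_{P_{jk}}. \]
By (\ref{counts}), $\mu([0,1]) \leq Cb$. The map $t \mapsto \int^t_0d\mu$ is an increasing homeomorphism of $\R$. Transport the functions $x_j$ and the sets $S$, $T_i$ and $E$ by this map, without changing their names. Properties (E1) and (E2) are unaffected. The common period is now at most $Cb$, and each step of $S$ has length at least $1$. An interval of length less than $8^{-k}$ contains no step of the transported $P_{jk}$, so it is covered by two consecutive steps. Thus
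\begin{equation}\label{equi}
|t - r| < 8^{-k} \quad\Longrightarrow\quad |x_j(t) - x_j(r)| \leq 2^{2-k}, \qquad k \geq 0.
\end{equation}

It remains to choose an origin. Enumerate $S$ increasingly as $(s_q)_{q\in\Z}$, and let
\[ w_q = (s_{q+1} - s_q) + \eta^3\sum_i\big|T_i \cap [s_q,s_{q+1})\big| + \eta^{-1}\big|E \cap [s_q,s_{q+1})\big|, \]
where the bars denote cardinality. The sequence $(w_q)$ has period $b$. By (\ref{Ti}) and the claim, its mean is at most $C$. Averaging over $q_0$ shows that $\sum_q2^{-|q|}w_{q_0+q} \leq C$ for some $q_0$. Renumber and translate so that $q_0 = 0$ and $s_0 = 0$, and subtract constants so that $x_j(0) = 0$. Then $w_q \leq C2^{|q|}$ for all $q$. Since $s_{q+1} - s_q \geq 1$, for each $R > 0$ there is a constant $C_R$, independent of $\nu$, such that
\begin{equation}\label{local}
\big|T_i \cap [-R,R]\big| \leq C_R\eta^{-3} \quad\text{and}\quad \big|E \cap [-R,R]\big| \leq C_R\eta.
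\end{equation}

Now attach a superscript $\nu$ to the objects constructed, and let $\nu \to \infty$. By (\ref{local}), each bounded interval misses $E^\nu$ for large $\nu$. By (\ref{equi}) and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which each $x^\nu_j$ converges locally uniformly to a curve $x_j$. We may also assume that $s^\nu_q$ converges to some $s_q \in \R$ for each $q$, and that the functions $\min\{1,\operatorname{dist}(\cdot,T^\nu_i)\}$ converge locally uniformly. Let $T_i$ be the zero set of the last limit.

Let $r < t$ belong to $T_i$, and choose $r^\nu, t^\nu \in T^\nu_i$ converging to them. For large $\nu$, the interval $[r^\nu,t^\nu]$ lies in a fixed interval $[-R,R]$, misses $E^\nu$, and consists of at most $C_R\eta^{-3}$ steps of $T^\nu_i$. By (\ref{equi}), the increments of the $x^\nu_j$ over these steps have modulus at most $1/\eta$ for large $\nu$. So (E1) and (\ref{gamma}) give
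\[ \big|(a_{ij}x^\nu_j - a_{ij'}x^\nu_{j'})([r^\nu,t^\nu])\big| \leq C_R\eta^{-3}\eta^4, \quad j,j' \in J_i. \]
This proves (i). A compact interval that misses $T_i$ misses $T^\nu_i \cup E^\nu$ for large $\nu$, so (ii) follows from (E2). Finally, Lemma \ref{basic}(b) gives $\ex(x_1;s_{q-1},s_q,s_{q+1}) \geq 1$ for all $q$. Since $s_{q+1} - s_q \geq 1$, (iii) holds as well.
\end{proof}

The curves in Proposition \ref{limit} turn out to be rotated copies of one curve, traversed at different times. Counting the long straight pieces of this curve produces the exponents in (\ref{spiral}).

\begin{prop}\label{rigid}
Let $A$ be reduced. If there are curves $x_j$ and closed sets $T_i$ satisfying {\rm(i)}, {\rm(ii)} and {\rm(iii)}, then $A$ is spiral.
\end{prop}

\begin{proof}
Fix a spanning tree of the graph of $A$. Multiplying the rows, the columns and the curves by suitable unimodular scalars, we may assume that $a_{ij} = 1$ on the edges of the tree. If $a_{ij} = 1$ on every edge, then $A$ is spiral with $\lambda = 1$. Otherwise, fix an edge $i_0j_0$ with $a = a_{i_0j_0} \neq 1$, and choose $\rho > 0$ so that
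\begin{equation}\label{rho}
2(m+n)\big(1 + |1-a|^{-1}\big)\rho < 1/2.
\end{equation}

Call a curve \emph{winding} if it is not straight on any half-line. Suppose that $x_{j'}$ is winding for some $j' \in J_i$. By (ii), $T_i$ is unbounded above and below. Call the components of $\R\setminus T_i$ its gaps. Let $y_i$ be the curve that equals $a_{ij'}x_{j'}$ on $T_i$ and is affine on the closure of each gap. By (i) and (ii), for every $j \in J_i$,
\begin{equation}\label{repar}
a_{ij}x_j = y_i\circ\vp_{ij} + \text{constant},
\end{equation}
where $\vp_{ij}$ is a continuous nondecreasing map of $\R$ onto $\R$ that fixes every point of $T_i$. Explicitly, on a gap $(r,t)$ we take
\[ \vp_{ij}(s) = r + (t-r)\frac{|x_j(s) - x_j(r)|}{|x_j(t) - x_j(r)|} \]
if the denominator is nonzero, and $\vp_{ij}(s) = s$ otherwise. By (\ref{repar}), $x_j$ is straight on an interval $U$ if and only if $y_i$ is straight on $\vp_{ij}(U)$. Hence $y_i$ and all the $x_j$ with $j \in J_i$ are winding. Now $x_1$ is winding by (iii), and the graph is connected. Therefore $y_i$ is defined for every $i$, all the curves $x_j$ and $y_i$ are winding, and (\ref{repar}) holds on every edge.

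Let $x$ be a winding curve. If $x$ is straight on two intervals and nonconstant on their intersection, then it is straight on their union. So every interval on which $x$ is straight and nonconstant lies in a unique maximal such interval, and the latter is compact. Call a maximal interval $U$ of this kind a \emph{side} of $x$ if $|x(U)| \geq \rho$. No side contains another, so the sides are ordered from left to right. The curve is constant on the intersection of two distinct sides. Thus the parts of the sides on which $x$ traverses the middle thirds of the corresponding segments are pairwise disjoint. By uniform continuity, a bounded interval contains only finitely many sides. Since a point lies in at most two sides, a bounded interval also meets only finitely many.

For each edge $ij$, the map $U \mapsto \vp^{-1}_{ij}(U)$ is an order preserving bijection from the sides of $y_i$ onto the sides of $x_j$. The direction of $y_i$ on $U$ is $a_{ij}$ times the direction of $x_j$ on $\vp^{-1}_{ij}(U)$.

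\medskip
\noindent\underline{Claim}. The sides of each of the curves $x_j$ and $y_i$ are ordered like $\Z$.
\medskip

By connectedness, these ordered sets are all isomorphic. It is therefore enough to show that every half-line $L$ meets a side of some $y_i$. Suppose that $L$ does not. Then, for each $i$, the increment of $y_i$ over any gap of $T_i$ that meets $L$ has modulus less than $\rho$. Hence $|y_i\circ\vp_{ij} - y_i| \leq \rho$ on $L$. By (\ref{repar}), $a_{ij}x_j - y_i$ has oscillation at most $2\rho$ on $L$ for every edge $ij$. Sum these estimates along the cycle formed by $i_0j_0$ and the tree, and also along the path in the tree from column $1$ to column $j_0$. It follows that both $(1-a)x_{j_0}$ and $x_1 - x_{j_0}$ have oscillation at most $2(m+n)\rho$ on $L$. By (\ref{rho}), the oscillation of $x_1$ on $L$ is less than $1/2$. This contradicts (iii), and the claim follows.

\medskip
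Number the sides of each curve increasingly by $\Z$, in such a way that the bijections belonging to the edges of the tree preserve the numbers. Then side $k$ has the same direction $u_k$ for all the curves. For an arbitrary edge $ij$, there is an integer $e_{ij}$ such that side $k$ of $y_i$ corresponds to side $k + e_{ij}$ of $x_j$. Thus
\[ a_{ij} = u_k/u_{k+e_{ij}} \quad\text{for all } k \in \Z. \]
The integers $e$ for which $u_k/u_{k+e}$ is independent of $k$ form a subgroup of $\Z$. It contains every $e_{ij}$, and $e_{i_0j_0} \neq 0$ because $a \neq 1$. Let $g \geq 1$ generate this subgroup, and put $\lambda = u_0/u_g$ and $d_{ij} = e_{ij}/g$. Then $\lambda \in \K$, $|\lambda| = 1$, and
\begin{equation}\label{power}
a_{ij} = \lambda^{d_{ij}} \quad\text{on every edge}.
\end{equation}

We still have to find $\sigma_i$ and $\tau_j$. Let $R_i(k)$ be the right endpoint of side $gk$ of $y_i$. Then $R_i(k) \in T_i$, since $y_i$ is affine on each gap and a side ending inside a gap could be prolonged. Let $M_j(k)$ be a time in side $gk$ of $x_j$ at which $x_j$ is at the midpoint of the corresponding segment. For an edge $ij$, the time $\vp_{ij}(M_j(k + d_{ij}))$ lies in side $gk$ of $y_i$, and at this time $y_i$ is at the midpoint of its segment. So this time is not an endpoint of that side and belongs to no other side. It therefore lies strictly between $R_i(k-1)$ and $R_i(k)$. Since $\vp_{ij}$ is nondecreasing and fixes these two points,
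\begin{equation}\label{interlace}
R_i(k-1) < M_j(k + d_{ij}) < R_i(k), \quad k \in \Z.
\end{equation}

Replace each edge $ij$ by an arc from column $j$ to row $i$ of weight $-d_{ij}$, and an arc from row $i$ to column $j$ of weight $d_{ij} + 1$. By (\ref{interlace}),
\[ M_j(k) < R_i(k - d_{ij}) \quad\text{and}\quad R_i(k) < M_j(k + d_{ij} + 1). \]
Following a directed cycle of total weight $w$ through row $i$, we obtain $R_i(0) < R_i(w)$. Hence $w \geq 1$. Subtract $1/(m+n)$ from the weight of every arc. Each simple directed cycle, and hence each closed walk, still has nonnegative weight. Let $\sigma_i$ and $\tau_j$ be the least new weights of walks from row $i$ and from column $j$, respectively, to a fixed vertex. Then $\tau_j < \sigma_i - d_{ij}$ and $\sigma_i < \tau_j + d_{ij} + 1$ on every edge. Thus $d_{ij} = \lfloor\sigma_i - \tau_j\rfloor$, and $A$ is spiral by (\ref{power}).
\end{proof}

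\begin{thm}\label{main}
For a finite matrix $A$ over $\K = \R$ or $\C$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every nonreflexive Banach space over $\K$ realizes $A$.
\item[(b)] The space $V$ over $\K$ realizes $A$.
\item[(c)] $A$ is spiral.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{nonreflexive}, (a) implies (b). To pass from (b) to (c), divide each nonzero entry by its modulus and apply Propositions \ref{limit} and \ref{rigid} to each block. By Proposition \ref{positive}, (c) implies (a).
\end{proof}

\noindent{\bf Remark.} A matrix realized by an ultrapower of $X$ is realized by $X$. So ``nonreflexive'' may be replaced by ``non-superreflexive'' in (a).
\medskip

The answer to the complex question can now be read off.

\begin{thm}\label{complex}
Neither complex $\ell^2_1$ nor complex $\ell^2_\infty$ is finitely representable in the nonreflexive complex space $V$. Moreover, for any three distinct unimodular scalars $\lambda_1,\lambda_2,\lambda_3$, there is $\delta > 0$ such that
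\[ \min_{1\leq i\leq3}\|x + \lambda_iy\| \leq 2 - \delta \quad\text{for all } x, y \in B_V. \]
No nonreflexive complex space satisfies such an inequality with only two unimodular scalars.
\end{thm}

\begin{proof}
Let $A$ be the $3\times2$ matrix with rows $(1,\lambda_i)$. If $A$ were spiral, then
\[ \lambda_i = \frac{\beta_2}{\beta_1}\,\lambda^{\lfloor\sigma_i-\tau_2\rfloor - \lfloor\sigma_i-\tau_1\rfloor}, \quad 1 \leq i \leq 3. \]
The exponent is an integer at distance less than $1$ from $\tau_1 - \tau_2$, so it takes at most two values. Hence $A$ is not spiral, and $V$ does not realize it. This is the displayed inequality. The same argument, applied to the ratios of the two rows, shows that the transpose of $A$ is not spiral. The unit vector basis of $\ell^2_1$ realizes $A$, and the vectors $(1,\overline{\lambda_j})$ in $\ell^2_\infty$ realize its transpose. So neither space is finitely representable in $V$.

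Finally, the matrix with rows $(1,\lambda_1)$ and $(1,\lambda_2)$ is spiral. Take $\sigma_1 = 3/4$, $\sigma_2 = 1/4$, $\tau_1 = 0$, $\tau_2 = 1/2$, $\alpha_1 = \alpha_2 = \beta_1 = 1$, $\beta_2 = \lambda_1$ and $\lambda = \lambda_1/\lambda_2$.
\end{proof}

For real scalars, the criterion says that the partial matrix of signs has sign rank at most two.

\begin{thm}\label{real}
A real matrix $A$ is realized by every nonreflexive real Banach space if and only if there are vectors $v_i, w_j \in \R^2$ such that $a_{ij}\langle v_i,w_j\rangle > 0$ whenever $a_{ij} \neq 0$.
\end{thm}

\begin{proof}
We may assume that $A$ is reduced. Let $v = (\sin\pi\sigma, -\cos\pi\sigma)$ and $w = (\cos\pi\tau, \sin\pi\tau)$. Then $\langle v,w\rangle = \sin\pi(\sigma - \tau)$, which has sign $(-1)^{\lfloor\sigma-\tau\rfloor}$ if it is nonzero. Every unit vector can be written in either form. Moreover, in (\ref{spiral}) we may assume that no $\sigma_i - \tau_j$ is an integer, and the signs $\alpha_i$ and $\beta_j$ may be absorbed in the vectors. So the stated condition is equivalent to (\ref{spiral}) with $\lambda = -1$. The case $\lambda = 1$ is included, by taking $\sigma_i = 1/2$ and $\tau_j = 0$. Now apply Theorem \ref{main}.
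\end{proof}

Three lines through the origin cut the plane into at most six sectors. Hence the $8 \times 3$ matrix of all choices of signs fails the condition in Theorem \ref{real}, and $\ell^3_1$ is not finitely representable in the real space $V$. This recovers the main result of \cite{J2}.

Theorem \ref{main} concerns only extremal cases of the triangle inequality, and it leaves the following question unanswered.

\medskip
\noindent{\bf Problem.} Which two-dimensional complex normed spaces are finitely representable in every nonreflexive complex Banach space?

\end{document}
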